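\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\ee}{\mathtt{e}}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\bd}{\dim_{\mathrm B}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Hausdorff dimension and Hausdorff measure of parabolic carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the Hausdorff dimension of the parabolic carpets of Fraser and Jurga and answer their question about Hausdorff measure. Under a distortion hypothesis which is automatic for $C^2$ maps, the dimension is the supremum of the Ledrappier--Young dimensions of ergodic measures. A dominated carpet has positive and finite measure in its dimension if and only if its fibres all have the same dimension and its projection has positive measure in its own dimension. If the fibres are not uniform and the parabolic points have finite order, then the measure is infinite when a certain variational problem has a maximiser, and zero when it does not. Both cases occur.
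\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Parabolic carpets}

Most of dimension theory for dynamically defined sets relies either on conformality or on uniform hyperbolicity. Fraser and Jurga \cite{FJ} introduced a class of planar attractors with neither property, and found their box dimensions and the $L^q$-spectra of natural measures on them. They left open the Hausdorff dimension and the Hausdorff measure, which are the subject of this paper.

Let $A$ (the columns) and $B$ (the rows) be disjoint finite sets with at least two elements each, and let $\I\subseteq A\times B$ project onto both. Consider two families $\{f_a\}_{a\in A}$ and $\{g_b\}_{b\in B}$ of self-maps of $[0,1]$. We assume that each family satisfies the following for some $\alpha\in(0,1]$.
\begin{enumerate}
\item[A1] Every map $\varphi$ in the family is $C^{1+\alpha}$, has non-vanishing derivative and a unique fixed point $p_\varphi$, and $|\varphi'(x)|<1$ for $x\ne p_\varphi$.
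\item[A2] The images of $(0,1)$ under the maps are pairwise disjoint.
\item[A3] $\sum_n|\varphi^n(J)|^\alpha<\infty$ for every $\varphi$ and every compact interval $J\subseteq[0,1]\setminus\{p_\varphi\}$.
\end{enumerate}
A map, or the letter indexing it, is \emph{parabolic} if $|\varphi'(p_\varphi)|=1$ and \emph{hyperbolic} otherwise. The attractor $F$ of the maps
\[
S_{(a,b)}(x,y)=(f_a(x),g_b(y)),\qquad (a,b)\in\I,
\]
is a \emph{parabolic carpet}. We allow all letters to be hyperbolic.

Conditions A1 and A2 describe the setting of \cite{FJ}, where the last clause of A1 is used implicitly. Condition A3 is a variant of the summability hypothesis of that paper. It holds for Manneville--Pomeau maps. It is automatic for $C^{1+\mathrm{Lip}}$ maps, because the intervals $\varphi^n(J)$ overlap with bounded multiplicity.

Write $E$ for the projection of $F$ to the horizontal axis and $F_x=\{y:(x,y)\in F\}$. We say that $F$ has \emph{uniform fibres} if $\hd F_x$ is the same for all $x\in E$, and that $F$ is \emph{dominated} if
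\[
\max|g_b'|<\min|f_a'|\qquad\text{for all }(a,b)\in\I .
\]

\subsection{Hausdorff dimension and measure of carpets}

The self-affine carpets of Bedford and McMullen \cite{Bed,Mc}, Lalley and Gatzouras \cite{LG} and Bara\'nski \cite{Bar} satisfy a variational principle: their Hausdorff dimension is the supremum of the dimensions of ergodic measures. This was extended to certain dominated, uniformly hyperbolic nonlinear systems by Gatzouras and Peres \cite{GP} and Luzia \cite{Lu}, and to infinite dominated affine systems by Reeve \cite{Re}. Das and Simmons \cite{DS} showed that it fails for sponges in $\mathbb R^3$. Fraser and Jurga predicted that it holds for parabolic carpets \cite[\S7.2]{FJ}.

For Hausdorff measure, the two parent theories disagree. Peres \cite{Pe} proved that a Bedford--McMullen carpet without uniform fibres has infinite measure in its dimension. Qiu and Wang \cite{QW1,QW2} treated Bara\'nski carpets and higher-dimensional subshifts; in particular, the measure of a Bara\'nski carpet is never zero. The parabolic Cantor sets of Urba\'nski \cite{Ur} have zero measure in their dimension. Fraser and Jurga asked which of zero, positive and finite, or infinite measure occurs for a dominated carpet whose projection is such a Cantor set.

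\subsection{Notation}

We use $\lesssim$ for an inequality up to a multiplicative constant and $\approx$ when this holds in both directions. Constants may depend on the maps and on parameters that have been fixed, but not on words or scales. We write $|\cdot|$ for the length of an interval or a word, $w|k$ for the prefix of $w$ of length $k$, and $[w]$ for a cylinder. We set $\hd\emptyset=-\infty$.

Elements of $\Sigma=\I^\N$ are written $(\omega,\eta)$ with $\omega\in A^\N$ and $\eta\in B^\N$. Finite words are written $\ii=(w,v)\in\I^*$, and we then say that $v$ \emph{lies over} $w$. Put $f_w=f_{w_1}\circ\cdots\circ f_{w_n}$ and $\pi\omega=\lim_n f_{\omega|n}(0)$, and define $g_v$, $S_\ii$ and $\pi\eta$ likewise. Thus $F=\Pi(\Sigma)$, where $\Pi(\omega,\eta)=(\pi\omega,\pi\eta)$. Let
\[
\lambda(w)=\min|f_w'|,\qquad \Lambda(w)=\max|f_w'|,
\]
define $\lambda(v),\Lambda(v)$ in the same way from $g_v$, and for $t\ge0$ set
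\[
Z_t(w)=\sum_{v\text{ over }w}\lambda(v)^t .
\]
The functions $\lambda$ and $Z_t$ are supermultiplicative and $\Lambda$ is submultiplicative.

Let $d_f=\hd E$ and $B_a=\{b:(a,b)\in\I\}$. Let $t_f$ be the largest Hausdorff dimension of the attractor of $\{g_b\}_{b\in B_a}$ over parabolic $a\in A$, with $t_f=0$ if there is no such $a$. Define $d_g$ and $t_g$ by exchanging the coordinates.

\subsection{A first example}

Take $f_0(x)=x/(1+2x)$, $f_1(x)=(x+2)/3$, and vertical maps of the form $y\mapsto(y+b)/10$ with $b\in\{0,\dots,9\}$. Keep $N_0$ rectangles in the parabolic column and $N_1$ in the other, using at least two rows. Put $d=\hd E$ and $s=\hd F$. Then $\HH^d(E)=0$ by \cite{Ur}, as in the question above. We will see in \S\ref{examples} that
\[
\HH^s(F)=\begin{cases}\infty& \text{if }N_0<N_1,\\ 0&\text{if }N_0\ge N_1.\end{cases}
\]
If instead $f_0(x)=x/(1+x)$ and $f_1(x)=(x+1)/2$, then $E=[0,1]$. The measure is now infinite, positive and finite, or zero according as $N_0<N_1$, $N_0=N_1$ or $N_0>N_1$. So zero measure need not be inherited from the projection.

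When $N_0>N_1$, both carpets have equal Hausdorff and box dimensions although their fibres are not uniform, and neither carries an ergodic measure of full dimension. Neither of these things can happen for a Bedford--McMullen carpet.

\subsection{Results and organisation}

Our results can be summarised as follows.

\begin{theorem*}
The Hausdorff dimension $s$ of a parabolic carpet $F$ is the supremum of the dimensions of its ergodic measures. If $F$ is dominated, then
\[
s=\sup_{t\ge0}\Big(t+\hd\{x:\HH^t(F_x)>0\}\Big).
\]
If in addition its fibres are not uniform, then $\HH^s(F)$ is $0$ or $\infty$. When the parabolic points have finite order, it is $\infty$ exactly when the displayed supremum is attained.
\end{theorem*}

The precise statements are Theorems \ref{dimthm}, \ref{zeroinf} and \ref{criterion}. The supremum can fail to be attained because long visits to a parabolic column determine the dimension of the fibre while causing almost no horizontal contraction. The same mechanism produces flat pieces in parabolic multifractal spectra \cite{JJOP}.

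In \S\ref{prel} we collect one-dimensional estimates. In \S\ref{erg} we prove a Ledrappier--Young formula and turn it into bounds on partition sums. The variational principle is proved in \S\ref{dim}. In \S\ref{pressure} we introduce a pressure function for dominated carpets, and in \S\ref{measure} we use it to determine the Hausdorff measure. Some remaining problems are listed in \S\ref{further}.

\section{Preliminaries}\label{prel}

In this section $\{\varphi_c\}_{c\in\CC}$ is either of the two families.

\subsection{Distortion estimates}

A position $k$ in a finite or infinite word $w$ is a \emph{stop} if $k=1$, or $w_k\neq w_{k-1}$, or $w_k$ is hyperbolic. Let $\CC^\circ$ be the set of finite words whose last position is a stop. A \emph{run} is a maximal string of equal letters. The following estimates are of a standard kind; compare \cite[\S2]{FJ}.

\begin{lma}\label{dist}
\begin{enumerate}[(a)]
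\item There is $\rho<1$ such that $\Lambda(w)\le\rho^{N-1}$ if $w$ has $N$ stops.
\item $\Lambda(w)\approx\lambda(w)$ for $w\in\CC^\circ$.
\item $\Lambda(w)\le e^{o(|w|)}\lambda(w)$ for all $w$. In particular $\lambda(c^n)=e^{-o(n)}$ if $c$ is parabolic.
\item If $c\ne c'$, then $|\varphi_{c^nc'}(0)-\varphi_{c^{n+2}c'}(0)|\lesssim\Lambda(c^nc')\lesssim1/n$.
\end{enumerate}
\end{lma}

\begin{proof}
The fixed point of $\varphi_c$ lies in the interior of $\varphi_c[0,1]$ relative to $[0,1]$, so it is not in $\varphi_{c'}[0,1]$ for $c'\ne c$. Hence each stop $k\ge2$ makes the $(k-1)$th or the $k$th factor in the chain rule uniformly smaller than $1$. This gives (a).

Let $J_{c,c'}$ be the convex hull of $\varphi_{c'}[0,1]\cup\varphi_{ccc'}[0,1]$. It omits the fixed point of $\varphi_c$, since $\varphi_c^2$ is increasing. The oscillation of $\log|(\varphi_c^n)'|$ on an interval $J\subseteq J_{c,c'}$ is $\lesssim\sum_k|\varphi_c^k(J)|^\alpha$, which is bounded by A3. Therefore $|\varphi_c^k(J)|\lesssim|J|\,|\varphi_c^k(J_{c,c'})|$, and the oscillation is in fact $\lesssim|J|^\alpha$.

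Split $w\in\CC^\circ$ into runs. The last run is a single letter or a power of a hyperbolic letter, and has bounded distortion. For $k\ge2$, the $k$th run from the right acts on a subinterval of some $J_{c,c'}$ of length at most $\rho^{k-2}$. Summing the oscillations gives (b).

Part (c) is tempered distortion \cite[Lemma 2.2]{FJ}. The first inequality in (d) follows from bounded distortion of $\varphi_c^n$ on $J_{c,c'}$. The second follows from (b), because the intervals $\varphi_{c^nc'}[0,1]$ have disjoint interiors and decreasing lengths.
\end{proof}

\subsection{Subcritical weights}

A non-negative supermultiplicative function $\phi$ on words over a finite alphabet is \emph{subcritical} if $\sum_{|w|=n}\phi(w)\le1$ for all $n\geq 1$. This property passes to pointwise limits. If $\phi$ is positive and not subcritical, then these sums grow exponentially.

\begin{lma}\label{sub}
\begin{enumerate}[(a)]
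\item If $\phi$ is subcritical and $U$ is a prefix-free set of words, then $\sum_U\phi\le1$.
\item Let $\emptyset\ne\CC_0\subseteq\CC$ and let $\delta$ be the Hausdorff dimension of the attractor of $\{\varphi_c\}_{c\in\CC_0}$. Then $\lambda^t$ is subcritical on $\CC_0$ if and only if $t\ge\delta$. Moreover $\sum_{\CC_0^\circ}\Lambda^t<\infty$ for $t>\delta$.
\end{enumerate}
\end{lma}

\begin{proof}
For (a) we may assume that the words in $U$ have length at most $n$. Then $(\sum_U\phi)^k\le nk$ for all $k$, which gives the claim.

Suppose $\lambda^t$ is subcritical on $\CC_0$. The words of $\CC_0^\circ$ with exactly $N$ stops are prefix-free, so (a) and Lemma \ref{dist} give $\sum_{\CC_0^\circ}\Lambda^{t+\eps}<\infty$ for every $\eps>0$. All but countably many sequences have infinitely many stops, so $\delta\le t$.

If $\lambda^t$ is not subcritical, then $\sum_{\CC_0^n}\lambda^{t'}=1$ for some $n$ and some $t'>t$. Consider the Bernoulli measure with these weights, and stop each concatenation when the product of the values of $\lambda$ first falls below $r$. The resulting intervals have disjoint interiors, length $\gtrsim r$ and weight at most $r^{t'}$. The mass distribution principle gives $\delta\ge t'$.
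\end{proof}

\begin{lma}\label{orbit}
Let $c\ne c'$ and let $t$ exceed the Hausdorff dimension of the attractor of $\{\varphi_c,\varphi_{c'}\}$. Let $w$ be any word and $0<r\le\Lambda(w)$. Those intervals $\varphi_{wc^nc'}[0,1]$, $n\ge1$, which have length at most $r$ can be covered by $\lesssim(\Lambda(w)/r)^t$ intervals of length $r$.
\end{lma}

\begin{proof}
This is trivial for $t\ge1$, so let $t<1$. Any sequence $(y_n)$ can be covered by
\[
\lesssim1+\sum_n\min\{1,|y_{n+1}-y_n|/r\}\le 1+r^{-t}\sum_n|y_{n+1}-y_n|^t
\]
intervals of length $r$. Apply this to the points $\varphi_{wc^nc'}(0)$, separately for even and odd $n$, and use Lemmas \ref{dist}(d) and \ref{sub}(b).
\end{proof}

\section{Ergodic measures on parabolic carpets}\label{erg}

\subsection{A Ledrappier--Young formula}

Let $\nu$ be an ergodic measure for the shift $T$ on $\Sigma$. Write $h$ for its entropy, and $h_f,h_g$ for the entropies of its marginals $\nu_f,\nu_g$ on $A^\N,B^\N$. Set $\chi_f=-\int\log|f_{\omega_1}'(\pi T\omega)|\,d\nu_f$ and define $\chi_g$ likewise. The proof of the next formula follows the usual lines; see \cite{FH} for uniformly contracting systems, and \cite{QW1} for the expression as a maximum in the affine case.

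\begin{prop}\label{LY}
The measure $\Pi\nu$ is exact dimensional and, with the convention $0/0=0$,
\begin{equation}\label{LYformula}
\dim\Pi\nu=\max\left\{\frac{h_f}{\chi_f}+\frac{h-h_f}{\chi_g},\ \frac{h_g}{\chi_g}+\frac{h-h_g}{\chi_f}\right\}.
\end{equation}
The first term gives the maximum if $\chi_f\le\chi_g$.
\end{prop}

\begin{proof}
Suppose first that $\chi_f,\chi_g>0$. Pass to the natural extension and let $\nu_\omega$ be the conditional measures given the two-sided sequence of columns. Almost surely,
\[
-\tfrac1n\log\nu_f[\omega|n]\to h_f,\qquad-\tfrac1k\log\nu_\omega[\eta|k]\to h-h_f,
\]
by the Shannon--McMillan--Breiman theorem and its relative version. By Lemma \ref{dist}(c), the lengths of $f_{\omega|n}[0,1]$ and $g_{\eta|k}[0,1]$ decay at exponential rates $\chi_f$ and $\chi_g$. Let $\Omega$ be a set of measure close to $1$ on which these four limits are uniform.

Put $n=\lfloor\log(1/r)/(\chi_f+\eps)\rfloor$ and $k=\lfloor\log(1/r)/(\chi_g+\eps)\rfloor$. For small $r$, the points of $\Omega$ which project into a given square of side $r$ have at most three prefixes $\omega|n$ and at most three prefixes $\eta|k$. Their measure is therefore at most $9e^{-n(h_f-\eps)-k(h-h_f-\eps)}$. So the lower Hausdorff dimension of $\Pi\nu$ is at least the first term, and by symmetry at least the second.

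For the upper bound suppose $\chi_f\le\chi_g$, and put
\[
n=\lceil\log(1/r)/(\chi_f-\eps)\rceil\ \ge\ k=\lceil\log(1/r)/(\chi_g-\eps)\rceil .
\]
Almost surely, for all small $r$, the word $(\omega,\eta)|k$ lies in a fixed set of at most $e^{k(h+\eps)}$ words, and $\omega_{k+1}\cdots\omega_n$ lies in a fixed set of at most $e^{(n-k)h_f+\eps n}$ words. For the second claim, note that the orbit of $\omega$ enters a set of uniform Shannon--McMillan--Breiman convergence at a time in $[k,k+o(k)]$. The two words locate the point in a square of side $r$. Letting $\eps\to0$, we see that the upper packing dimension of $\Pi\nu$ is at most the first term.

If $\chi_f=0$, then $\pi T\omega$ is almost surely the fixed point of $f_{\omega_1}$, which forces $\omega_2=\omega_1$. So $\nu_f$ is a point mass, $h_f=0$ and $h=h_g$, and we repeat the argument without the first coordinate. The case $\chi_g=0$ is symmetric. If both exponents vanish, then $\nu$ is a point mass.
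\end{proof}

\subsection{Bounds on partition sums}

Let $\Delta$ be the supremum of \eqref{LYformula} over ergodic $\nu$.

\begin{lma}\label{dual}
\begin{enumerate}[(a)]
\item If $t>\Delta$, then $Z_t<1$ on all non-empty words. If $0\le t\le\Delta$, then $\lambda^{\Delta-t}\mathbf 1_{\{Z_t\ge1\}}$ is subcritical on $A$.
\item $\Delta\ge d_f+t_f$ and $\Delta\ge d_g+t_g$.
\item There are $u\ge t_g$ and $u'\ge t_f$ with $u+u'=\Delta$ such that $\lambda(w)^u\lambda(v)^{u'}$ is subcritical on $\I$.
\item Suppose $\lambda(w)\ge\lambda(v)^{q_0}$ for all $(w,v)\in\I^*$. Then for each $t\in[0,\Delta]$ there is $q(t)\in[0,q_0]$ such that $\lambda^{\Delta-t}Z_t^{q(t)}$ is subcritical on $A$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $\tilde p$ be a probability vector on $\I^n$ with marginal $p$ on $A^n$. Put $\bar\chi_f=-\sum\tilde p\log\lambda(w)$ and $\bar\chi_g=-\sum\tilde p\log\lambda(v)$. Averaging the associated Bernoulli measure over $n$ shifts gives an ergodic measure with $nh=H(\tilde p)$, $nh_f=H(p)$, $n\chi_f\le\bar\chi_f$ and $n\chi_g\le\bar\chi_g$, where $H$ is Shannon entropy. Hence
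\begin{equation}\label{block}
\frac{H(p)}{\bar\chi_f}+\frac{H(\tilde p)-H(p)}{\bar\chi_g}\le\Delta .
\end{equation}
For any $p$, the choice $\tilde p(w,v)=p(w)\lambda(v)^t/Z_t(w)$ turns this into
\begin{equation}\label{block2}
H(p)-(\Delta-t)\bar\chi_f+\frac{\bar\chi_f}{\bar\chi_g}\sum_w p(w)\log Z_t(w)\le0 .
\end{equation}
Recall that $\max_p(H(p)+\sum p\log\phi)=\log\sum\phi$.

For (a), take $p$ in \eqref{block2} to be a point mass, and then an arbitrary vector supported on $\{Z_t\ge1\}$.

If $t_f=0$, the first claim of (b) is (a) with $t=0$. Otherwise let $0\le t<t_f$ and choose a parabolic $a$ for which $Z_t(a^n)$ grows exponentially. Then $t\le\Delta$, and there is an integer $K$ with $Z_t(wa^{Kn})\ge1$ for all large $n$ and all $w\in A^n$. By (a),
\[
\sum_{A^n}\lambda^{\Delta-t}\le\lambda(a^{Kn})^{t-\Delta}=e^{o(n)} .
\]
So $\lambda^{\Delta-t}$ is subcritical and $\Delta-t\ge d_f$. The second claim is symmetric.

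In (d) we have $\bar\chi_f/\bar\chi_g\le q_0$. By \eqref{block2},
\[
\max_p\min_{q\in[0,q_0]}\Big(H(p)+\sum p\log\big(\lambda^{\Delta-t}Z_t^q\big)\Big)\le0 .
\]
The expression is concave in $p$ and affine in $q$. By the minimax theorem, the compact set of $q\in[0,q_0]$ with $\sum_{A^n}\lambda^{\Delta-t}Z_t^q\le1$ is non-empty. By supermultiplicativity, the set for any multiple of $n$ is contained in the set for $n$. So one $q$ works for all $n$.

For (c), \eqref{block} gives $H(\tilde p)\le\Delta\max\{\bar\chi_f,\bar\chi_g\}$. The same minimax argument, applied to $H(\tilde p)-u\bar\chi_f-(\Delta-u)\bar\chi_g$ with $u\in[0,\Delta]$, gives subcriticality. For parabolic $a$ we then have $Z_{u'}(a^n)\le\lambda(a^n)^{-u}=e^{o(n)}$, so $u'\ge t_f$. Similarly $u\ge t_g$.
\end{proof}

\section{Hausdorff dimension of parabolic carpets}\label{dim}

Our first main result needs no domination and allows maps which are parabolic in both coordinates.

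\begin{thm}\label{dimthm}
For every parabolic carpet $F$,
\[
\hd F=\sup\{\dim\Pi\nu:\nu\text{ ergodic}\},
\]
where $\dim\Pi\nu$ is given by \eqref{LYformula}. In particular, this holds for all $C^2$ systems satisfying A1 and A2.
\end{thm}

We must show that $\hd F\le\Delta$. The difficulty is that long parabolic runs in the two coordinates can overlap, so that distortion may never be bounded in both coordinates at the same time.

\subsection{Overlapping parabolic runs}

Fix $\eps>0$ and let $\mathcal V$ be the union of the sets $B_a^\circ$ over parabolic $a$. By Lemma \ref{sub}, $\sum_{\mathcal V}\Lambda^{t_f+\eps}<\infty$. Choose $L\ge1$ so that the words longer than $L$ contribute at most $1/2$ to this sum, and so that the same holds with the coordinates exchanged. Let $\mathcal T$ consist of the empty word and all concatenations of words of $\mathcal V$ in which every factor after the first is longer than $L$. By submultiplicativity,
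\begin{equation}\label{T}
\sum_{\mathcal T}\Lambda^{t_f+\eps}<\infty .
\end{equation}
Define $\mathcal T'\subseteq A^*$ symmetrically.

A position $k$ is \emph{shallow} in a word if the word has a stop in $(k-L,k]$, and \emph{deep} otherwise. Thus $k$ is deep in $w$ exactly when $k>L$ and $w_{k-L}=\dots=w_k$ is a parabolic letter. By Lemma \ref{dist}, $w$ has $\lesssim1+\log(1/\Lambda(w))$ shallow positions. If $k$ is shallow and $k'\le k$ is the last stop, then
\begin{equation}\label{shallow}
\Lambda(w|k')\approx\Lambda(w|k)\approx\lambda(w|k).
\end{equation}

\begin{lma}\label{deep}
Let $(w,v)\in\I^*$ and $1\le k_0<k$, where $k$ is a stop of $v$. If all stops of $v$ in $(k_0,k]$ are deep in $w$, then $v_{k_0+1}\cdots v_k\in\mathcal T$.
\end{lma}

\begin{proof}
Group these stops according to the run of $w$ containing them, and let $k_1<\dots<k_m=k$ be the last members of the groups. Suppose the $j$th group lies in a run of the parabolic letter $a$ and has first member $k'$. Then $v$ is constant on $[k_{j-1},k'-1]$, and $w$ equals $a$ on $[k'-1,k_j]$. Hence $v_{k_{j-1}+1}\cdots v_{k_j}\in B_a^\circ$. If $j\ge2$, then $k_{j-1}$ lies in an earlier run than the deep position $k'$, so $k_j-k_{j-1}>L$.
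\end{proof}

The points for which $\omega$ or $\eta$ has finitely many stops lie on countably many vertical and horizontal lines. They form a subset of $F$ of dimension at most $\max\{d_f,d_g\}\le\Delta$, and we discard them.

A \emph{joint stop} is a stop in at least one coordinate. Call $(w,v)$ \emph{wide} if $\Lambda(v)\le\Lambda(w)$ and \emph{tall} otherwise, and consider the prefixes of $(\omega,\eta)$ ending at joint stops. Either they are eventually wide, or they are eventually tall, or infinitely often a wide one is followed by a tall one. The first two cases are symmetric.

\subsection{Points which are eventually wide}

As in \cite{LG,Lu}, we sort points by an exponent attached to the fibre. Let $t$ be the least element of $\{t_f+\eps,t_f+2\eps,\dots\}$ for which $Z_t(\omega|k)$ is bounded over shallow $k$, and let $M$ be an integer bound. By Lemma \ref{dual}, $t$ exists and $t\le\Delta+\eps$. By countable stability we may fix $t$ and $M$.

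Let $W$ be the set of words $w$ such that the last position is shallow, $Z_t(w|k)\le M$ for all shallow $k$, and $Z_{t-\eps}(w)\ge1$. Omit the last requirement if $t=t_f+\eps$. Then $\omega$ has infinitely many prefixes in $W$. The words of $W$ with exactly $N$ shallow positions are prefix-free and satisfy $\Lambda\lesssim\rho^{N/L}$. So \eqref{shallow}, Lemma \ref{sub}(a) and Lemma \ref{dual}(a), or Lemma \ref{dual}(b) when $t=t_f+\eps$, give
\begin{equation}\label{Wsum}
\sum_{w\in W}\Lambda(w)^{\Delta-t+2\eps}<\infty .
\end{equation}

Let $n$ be large and shallow in $\omega$. Let $n'\le n$ be the last stop of $\omega$, and $k\le n'$ the last stop of $\eta$. The word $\eta|n'$ is $\eta|k$ followed by a possibly empty power of a parabolic letter, so $\Lambda(\eta|n')\ge\lambda(\eta|k)$. Therefore
\[
\Lambda(\eta|k)\lesssim\Lambda(\eta|n')\le\Lambda(\omega|n')\lesssim\Lambda(\omega|n).
\]
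Let $V_w$ be the set of $v\in B^\circ$ lying over a prefix of $w$. We have shown that, for a constant $K\ge1$ and infinitely many $w\in W$, our point lies in
\[
R_w=f_w[0,1]\times\bigcup\{g_v[0,1]:v\in V_w,\ \Lambda(v)\le r\},\qquad r=K\Lambda(w).
\]

We cover $R_w$ when $r$ is small. Cut each $v\in V_w$ at its last stop which is shallow in $w$; position $1$ is such a stop. There are $\lesssim\log(1/r)$ possible positions $k_0$ for the cut. For each, the initial pieces have total $\Lambda^t$-weight $\lesssim Z_t(w|k_0)\le M$, and the remaining piece lies in $\mathcal T$ by Lemma \ref{deep}. By \eqref{T},
\begin{equation}\label{Vsum}
\sum_{V_w}\Lambda^t\lesssim\log(1/r).
\end{equation}

It suffices to cover $g_v[0,1]$ for the minimal $v\in V_w$ with $\Lambda(v)\le r$. Write $v=v'b^jb'$, where $v'\in V_w$ ends at the previous stop, $b$ is the last letter of $v'$, and $j\ge0$. Then $\Lambda(v')>r$, and $b'\ne b$ if $j\ge1$. Fix $v'$. There are $\lesssim\log(1/r)$ such words with $j=0$ or with $|v|$ shallow in $w$. For the others, $b$ and $b'$ lie in a common parabolic column, so Lemma \ref{orbit} covers them by $\lesssim(\Lambda(v')/r)^t$ intervals of length $r$.

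Summing over $v'$ and using \eqref{Vsum}, we cover $R_w$ by $\lesssim r^{-t}\log^2(1/r)$ squares of side $r$. So its Hausdorff content satisfies
\[
\HH_\infty^{\Delta+3\eps}(R_w)\lesssim\Lambda(w)^{\Delta-t+2\eps}.
\]
By \eqref{Wsum}, the points lying in infinitely many $R_w$ form a set of dimension at most $\Delta+3\eps$.

\subsection{Points which change shape infinitely often}

Take $u,u'$ from Lemma \ref{dual}(c) and put $\Phi(w,v)=\Lambda(w)^{u+\eps}\Lambda(v)^{u'+\eps}$. Let $\I^\circ$ be the set of words ending at a joint stop. We claim that
\begin{equation}\label{Phisum}
\sum_{\I^\circ}\Phi<\infty .
\end{equation}

First consider the words of $\I^\circ$ whose last position is shallow in both coordinates. Those with exactly $N$ joint stops are prefix-free and satisfy $\Phi\lesssim\rho^{\eps N}\lambda(w)^u\lambda(v)^{u'}$. So these words have finite total weight.

Now cut any $\ii=(w,v)\in\I^\circ$ at its last joint stop $k_0$ which is shallow in both coordinates. Every later stop of $v$ is deep in $w$. So the part $v'$ of $v$ from position $k_0+1$ to its last stop, which may be empty, lies in $\mathcal T$. Likewise the corresponding part $w'$ of $w$ lies in $\mathcal T'$. The triple $(\ii|k_0,w',v')$ determines $\ii$, because $|\ii|=k_0+\max\{|w'|,|v'|\}$ and each coordinate is constant from its last stop onwards. Since
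\[
\Phi(\ii)\le\Phi(\ii|k_0)\,\Lambda(w')^{u+\eps}\Lambda(v')^{u'+\eps},
\]
the claim follows from \eqref{T} and its symmetric version.

Let $\ii=(w,v)\in\I^\circ$ be wide, with last letter $(a,b)$. Put $y=\Lambda(v)$, so that $y^{\Delta+2\eps}\le\Phi(\ii)$. An extension of $\ii$ to the next joint stop has the form $\ii(a,b)^j(a',b')$. If $j\ge1$, then $a$ and $b$ are parabolic and $(a',b')\ne(a,b)$. If the extension is tall, both sides of its rectangle are at most $y\Lambda(b^jb')$. We cover the tall extensions in three groups.
\begin{itemize}
\item Those with $j=0$ need boundedly many squares of side $y$.
\item Those with $j\ge1$ and $b'\ne b$ are covered individually. Here $\sum_j\Lambda(b^jb')^{\Delta+2\eps}<\infty$, since $\Delta\ge d_g$.
\item Those with $j\ge1$ and $b'=b$ lie in a horizontal strip of height $y$, and $a\ne a'$ lie in a common parabolic row. Since $u\ge t_g$, Lemma \ref{orbit} covers them by $\lesssim(\Lambda(w)/y)^{u+\eps}$ squares of side $y$.
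\end{itemize}
So the union of the tall extensions of $\ii$ has $\HH_\infty^{\Delta+2\eps}$-content $\lesssim\Phi(\ii)$. By \eqref{Phisum}, the points lying in infinitely many of these unions form a set of dimension at most $\Delta+2\eps$. Since $\eps$ was arbitrary, Theorem \ref{dimthm} follows. \qed

\section{Fibres and topological pressure for dominated carpets}\label{pressure}

From now on $F$ is dominated. We write $s=\hd F=\Delta$, $d=d_f>0$ and $t_*=t_f$, so that $s\ge d+t_*$. All rows are hyperbolic, and there is $q_0\in(0,1)$ with
\begin{equation}\label{dom}
\lambda(w)\ge\Lambda(v)^{q_0}\qquad\text{for all }(w,v)\in\I^* .
\end{equation}
Fix numbers $q(t)\le q_0$ as in Lemma \ref{dual}(d). By bounded distortion, uniformly for $t\in[0,3]$,
\begin{equation}\label{qm}
Z_t(w)Z_t(w')\le Z_t(ww')\lesssim Z_t(w)Z_t(w'),\qquad|\log Z_t(w)|\lesssim|w| .
\end{equation}
For $Y\subseteq A^\N$ let $F_Y=\{\Pi(\omega,\eta):(\omega,\eta)\in\Sigma,\ \omega\in Y\}$.

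\subsection{Fibres}

\begin{lma}\label{fibre}
Let $t\in[0,3]$ and let $\PP$ be a Borel probability measure on $A^\N$. There is a probability measure $\mu$ on $\Sigma$ with marginal $\PP$ whose conditional measures satisfy, for $\PP$-almost every $\omega$,
\[
\mu_\omega[v]\approx\lambda(v)^t/Z_t(\omega|k)\qquad\text{for all $k$ and all $v$ over }\omega|k .
\]
\end{lma}

\begin{proof}
Give $(w,v)\in\I^n$ the mass $\PP[w]\lambda(v)^t/Z_t(w)$. By \eqref{qm}, for $k\le l\le n$ and $v$ over $w|k$, the set $\{\omega|l=w,\ \eta|k=v\}$ has mass $\approx\PP[w]\lambda(v)^t/Z_t(w|k)$. Take a weak limit in $n$, and then let $l\to\infty$ using martingale convergence.
\end{proof}

Let $k_r(\eta)$ be the least $k$ with $\Lambda(\eta|k)\le r$, and call $\eta|k_r(\eta)$ an \emph{$r$-word}. Such words have length $\approx\log(1/r)$, and their intervals have length $\approx r$ and disjoint interiors. Lemma \ref{fibre} with $\PP=\delta_\omega$ gives
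\begin{equation}\label{count}
\#\{r\text{-words over prefixes of }\omega\}\lesssim r^{-t}\max_k Z_t(\omega|k),
\end{equation}
where $k$ ranges over the lengths of these words. The natural covers and the mass distribution principle give
\begin{equation}\label{fibmeas}
\HH^t(F_{\{\omega\}})\approx\liminf_{n\to\infty}Z_t(\omega|n).
\end{equation}
Each $x\in E$ has at most two codings, so \eqref{fibmeas} describes the fibres $F_x$.

We will also use the following \emph{chain property}. If $J$ is a closed interval of length $r$, then the words $w$ with $\lambda(w)\ge r$ and $f_w[0,1]\cap J\ne\emptyset$ lie on at most four chains in the prefix order. Indeed, each of these intervals contains a one-sided neighbourhood of an endpoint of $J$.

\begin{lma}\label{product}
If $\limsup_nZ_t(\omega|n)<M$ for all $\omega\in Y$, then $\HH^{\sigma+t}(F_Y)\lesssim M\,\HH^\sigma(\pi Y)$ for $\sigma\ge0$, with a constant independent of $M$ and $Y$.
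\end{lma}

\begin{proof}
By passing to an increasing union, we may assume that $Z_t(\omega|n)<M$ for all $\omega\in Y$ and $n\ge n_0$. Let $J$ be an interval of small length $r$. Every point of $F_Y$ above $J$ has a coding with $\omega\in Y$ which begins with some $(w,v)$, where $v$ is an $r$-word. By \eqref{dom}, $\lambda(w)\ge r$. By the chain property, all these $w$ are prefixes of at most four elements of $Y$. By \eqref{count}, the part of $F_Y$ above $J$ is covered by $\lesssim Mr^{-t}$ squares of side $r$. Apply this to each interval in a fine cover of $\pi Y$.
\end{proof}

\begin{lma}\label{uf}
All non-empty fibres have dimension $t$ if and only if $Z_t(w)\approx1$ for all $w\in A^*$.
\end{lma}

\begin{proof}
Sufficiency follows from \eqref{fibmeas}. Conversely, the fixed point $x$ of $f_w$ has the unique coding $www\cdots$. If $Z_t(w)>1$, then the same holds for a slightly larger exponent, so $\hd F_x>t$. Let $C$ be the multiplicative constant in \eqref{qm}. If $CZ_t(w)<1$, then $t>0$ and the same holds for a slightly smaller exponent, so $\hd F_x<t$.
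\end{proof}

\subsection{The induced system and its pressure}

As in \cite{MU,FJ}, we pass to an infinite hyperbolic system, but we induce only on the columns. Let $\E$ be the prefix-free set of \emph{blocks}
\[
\E=\{a\in A:a\text{ hyperbolic}\}\cup\{a^na':a\text{ parabolic},\ n\ge1,\ a'\ne a\}.
\]
Blocks contract uniformly, and $\lambda(ww')\approx\lambda(w)\lambda(w')$ on $\E^*$. Since $\sum_{\E^N}\lambda^d\le1$ for every $N$, we have $\HH^d(E)<\infty$.

We regard $\E^\N$ as a subset of $A^\N$. For $\omega=\ee_1\ee_2\cdots\in\E^\N$ write $\omega^N=\ee_1\cdots\ee_N$. The remaining sequences end in an infinite parabolic run. There are countably many of them and their fibres have dimension at most $t_*<s$, so they do not affect $\HH^s(F)$.

For $t\ge t_*$ and parabolic $a$ we have $Z_t(a^n)\le1$. Hence $Z_t\lesssim1$ on subwords of blocks, and
\begin{equation}\label{between}
Z_t(\omega^{N+1})\lesssim Z_t(\omega|k)\lesssim Z_t(\omega^N)\qquad\text{if }|\omega^N|\le k\le|\omega^{N+1}| .
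\end{equation}
If $t>t_*$, then moreover $Z_t(\ee)\lesssim e^{-c|\ee|}$ for some $c>0$.

For $\sigma\in\mathbb R$, $t\in[t_*,3]$ and $q\ge0$, define the pressure
\[
P(\sigma,t,q)=\lim_{N\to\infty}\frac1N\log\sum_{w\in\E^N}\lambda(w)^\sigma Z_t(w)^q\in(-\infty,\infty].
\]
The summand is multiplicative up to constants, so the $N$th sum is $\approx e^{NP}$, locally uniformly in the parameters. The pressure is convex in $q$. It is finite and continuous on any set of parameters where the terms of the first sum have a common summable bound. By Lemma \ref{dist}(c), it is therefore finite and continuous on $\{t>t_*,\ q>0\}$. The natural covers show that $P(\sigma,t,0)\le0$ implies $\sigma\ge d$.

If $P(\sigma,t,q)=0$, then there is an ergodic shift-invariant \emph{Gibbs measure} $m$ on $\E^\N$ with
\[
m[w]\approx\lambda(w)^\sigma Z_t(w)^q\qquad(w\in\E^*).
\]
To construct it, normalise these weights on $\E^N$, average over $N$ shifts and take a weak limit. The family is tight because its one-block marginals are $\lesssim\lambda^\sigma Z_t^q$. Ergodicity follows from $m[ww']\gtrsim m[w]m[w']$. By Kingman's theorem, for $t'\ge t_*$ the limits
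\[
\chi=-\lim_N\tfrac1N\log\lambda(\omega^N)\in(0,\infty],\qquad\kappa(t')=\lim_N\tfrac1N\log Z_{t'}(\omega^N)\in[-\infty,\infty)
\]
exist and are constant $m$-almost surely.

Parts (a) and (b) below are a form of the differentiability of pressure for quasi-Bernoulli measures; compare \cite{He}.

\begin{lma}\label{gibbs}
Suppose $P(\sigma,t,q)=0$, and let $m$, $\chi$ and $\kappa$ be as above.
\begin{enumerate}[(a)]
\item $\kappa(t)<0$ if and only if $P(\sigma,t,q')<0$ for some $q'>q$.
\item If $t>t_*$, $q>0$ and $\kappa(t)>0$, then $P(\sigma,t,q')<0$ for some $q'\in(0,q)$.
\item If $\int|\ee_1|\,dm<\infty$, then $P(\sigma',t',q')\ge(\sigma-\sigma')\chi+q'\kappa(t')-q\kappa(t)$ for all $(\sigma',t',q')$.
\item If $P(\sigma,t,\cdot)$ vanishes on a non-degenerate interval, then $F$ has uniform fibres.
\end{enumerate}
\end{lma}

\begin{proof}
Write the sums defining the pressure as integrals against $m$, and restrict to a set where the almost sure limits are uniform. This gives (c). It also shows that $\kappa(t)\ge0$ implies $P(\sigma,t,q')\ge0$ for $q'>q$.

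Put $\psi_N=\log Z_t(\omega^N)$, so that $\psi_N\le CN$. Uniformly for small $\theta$,
\[
\int e^{\theta\psi_N}\,dm\approx e^{NP(\sigma,t,q+\theta)} .
\]
So the pressure at $q+\theta$ is negative once this integral is below a fixed constant for some $N$. If $\kappa(t)<0$, take $\theta=R/N$. By bounded convergence the integral tends to $e^{R\kappa(t)}$, which is small for large $R$. This proves (a).

For (b) take $\theta=-R/N$. Since $P(\sigma,t,q/2)<\infty$, we have $\int e^{-q\psi_N/2}\,dm\le C^N$. By Jensen's inequality, the functions $e^{-R\psi_N/N}$ are bounded in $L^2(m)$ for large $N$. So their integrals tend to $e^{-R\kappa(t)}$, and we conclude as before.

For (d), let $m_1,m_2$ be the Gibbs measures at two points of the interval. The pressure vanishes at their midpoint, so $\sum_{\E^N}(m_1[w]m_2[w])^{1/2}\approx1$ for all $N$. Thus $m_1$ and $m_2$ are not mutually singular, and by ergodicity they are equal. It follows that $Z_t\approx1$ on $\E^*$. Every word can be extended into $\E^*$ by at most one letter, so Lemma \ref{uf} applies.
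\end{proof}

\subsection{Critical exponents}

For $t\in[t_*,s]$ put $p_t(q)=P(s-t,t,q)$. Lemmas \ref{sub}(a) and \ref{dual}(d) give $p_t(q(t))\le0$. Call $t$ \emph{critical} if $p_t(q)\ge0$ for all $q\ge0$.

\begin{lma}\label{critical}
Suppose $F$ does not have uniform fibres and $t$ is critical.
\begin{enumerate}[(a)]
\item The only zero of $p_t$ is $q(t)$, and $q(t')\to q(t)$ as $t'\to t$.
\item If $t=t_*$, then $q(t)=0$ and $s=d+t_*$. If $t>t_*$, then $q(t)>0$.
\item For every $q'>q(t)$ there are arbitrarily large $\ell$ for which there exist $N$ and a finite set $\mathcal G\subseteq\E^N$ with
\[
Z_t\ge e^\ell\ \text{ on }\mathcal G,\qquad\sum_{\mathcal G}\lambda^{s-t}\ge e^{-q'\ell}.
\]
\end{enumerate}
\end{lma}

\begin{proof}
Uniqueness follows from convexity and Lemma \ref{gibbs}(d). Subcriticality passes to limits, so every limit point of $q(t')$ is a zero of $p_t$. This proves (a).

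If $t=t_*$, then $s-t\ge d$, so $p_t(0)\le0$, with strict inequality unless $s-t=d$. This gives the first claim of (b).

Suppose $t>t_*$ and $q(t)=0$. Then $s-t\ge d>0$, and the Gibbs measure at $(s-t,t,0)$ has $\kappa(t)\ge0$ by Lemma \ref{gibbs}(a). Since $\log Z_t(\omega^N)\le CN-c|\omega^N|$, the block length is integrable. Hence $\kappa(t+\delta)\ge-C'\delta$ for $\delta>0$, and Lemma \ref{gibbs}(c) gives
\[
0\ge p_{t+\delta}(q(t+\delta))\ge\delta\big(\chi-C'q(t+\delta)\big).
\]
For small $\delta$ this contradicts (a).

For (c), fix $\ell_0\in\N$. The sums $\sum_{\E^N}\lambda^{s-t}Z_t^{q'}$ grow exponentially, while the words with $Z_t<e^{\ell_0}$ contribute at most $e^{(q'-q(t))\ell_0}$. Also $\log Z_t\le CN$ on $\E^N$. So for large $N$ there is an integer $\ell\ge\ell_0$ such that the words with $e^\ell\le Z_t<e^{\ell+1}$ contribute more than $e^{q'}$. A sufficiently large finite set of these words will do.
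\end{proof}

We call the elements of $\mathcal G$ \emph{gain words}. We always sample them with probability proportional to $\lambda^{s-t}$, so that $w\in\mathcal G$ has probability at most $e^{q'\ell}\lambda(w)^{s-t}$.

\section{Hausdorff measure of dominated carpets}\label{measure}

The next two theorems answer the question of Fraser and Jurga.

\begin{thm}\label{zeroinf}
Let $F$ be a dominated parabolic carpet, $s=\hd F$ and $d=\hd E$. If $F$ has uniform fibres, then $\HH^s(F)\approx\HH^d(E)<\infty$. Otherwise $\HH^s(F)\in\{0,\infty\}$. In particular, $\HH^s(F)$ is never positive and finite when $\HH^d(E)=0$.
\end{thm}

To decide between $0$ and $\infty$ we exclude very flat parabolic points. Say that $F$ has \emph{finite order} if
\[
\sum_{\ee\in\E}\lambda(\ee)^{d-\eps_0}<\infty\qquad\text{for some }\eps_0>0 .
\]
Since $\sum_\E\lambda^d\le1$, this holds whenever each sequence $\lambda(a^na')$, with $a$ parabolic and $a'\neq a$, is comparable to a power of $n$. That includes real-analytic maps and Manneville--Pomeau maps. For finite order, continuity in $\sigma$ gives $P(d,t_*,0)=0$. We write $\kappa_*$ for the value of $\kappa(t_*)$ under the Gibbs measure with $m[w]\approx\lambda(w)^d$. Finally, let
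\[
D(t)=\hd\{x:\HH^t(F_x)>0\}.
\]

\begin{thm}\label{criterion}
Every dominated parabolic carpet satisfies
\begin{equation}\label{slice}
s=\sup_{t\ge0}\,(t+D(t)).
\end{equation}
Suppose that $F$ has finite order and does not have uniform fibres.
\begin{enumerate}[(i)]
\item If the supremum is attained, then $\HH^s$ is not $\sigma$-finite on $F$.
\item If it is not attained, then $s=d+t_*$ and $\HH^s(F)=0$.
\end{enumerate}
Case (ii) occurs if and only if $\kappa_*<0$ and $t+D(t)<d+t_*$ for all $t>t_*$.
\end{thm}

If there are no parabolic letters, then $t_*=0$ and $\kappa_*\ge0$, so case (i) holds. This extends the infinite measure theorem of Peres to nonlinear dominated carpets.

\subsection{Uniform fibres}\label{uniformcase}

Marstrand's slicing inequality \cite{Ma} states that if $\HH^t(F_x)\ge c$ for all $x$ in a set $E'$, then $\HH^{\sigma+t}(F)\gtrsim c\,\HH^\sigma(E')$. In particular $t+D(t)\le s$ for all $t$.

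Suppose all fibres have dimension $t$. By Lemma \ref{uf} and \eqref{fibmeas}, $\HH^t(F_x)\approx1$ on $E$. The slicing inequality and Lemma \ref{product} give $\HH^{\sigma+t}(F)\approx\HH^\sigma(E)$ for all $\sigma>0$. So $s=d+t$ and $D(t)=d$, and both theorems hold in this case.

In \S\S\ref{massdist}--\ref{proofzeroinf} we assume that $F$ does not have uniform fibres.

\subsection{A mass distribution lemma}\label{massdist}

For $\omega\in\E^\N$ let $N_r=N_r(\omega)$ be the largest $N$ with $\lambda(\omega^N)\ge r$. Then
\begin{equation}\label{Nr}
N_r\lesssim\log(1/r),\qquad\lambda(\omega^{N_r})\le r/\lambda(\ee_{N_r+1}).
\end{equation}

\begin{lma}\label{mass}
Let $t\in[0,s]$, let $\PP$ be a probability measure on $\E^\N$, and let $\mu$ be given by Lemma \ref{fibre}. Suppose $0\le G(r)=o(\log(1/r))$. Suppose also that $\mu$-almost surely, as $r\to0$ through powers of $2$,
\[
\PP[\omega^{N_r}]\le r^{s-t}e^{G(r)}\ \text{ eventually},\qquad e^{-G(r)}Z_t(\omega|k_r(\eta))\to\infty .
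\]
Then $\HH^s$ is not $\sigma$-finite on $F$, and $t+D(t)=s$.
\end{lma}

\begin{proof}
Choose a compact $\Omega$ with $\mu(\Omega)>0$ on which both statements hold uniformly. Let $J\times J'$ be a square of small side $r$. By the chain property, the sequences $\omega$ which occur in $\Omega$ and satisfy $\pi\omega\in J$ lie in at most four cylinders $[\omega^{N_r}]$. So they have $\PP$-measure at most $4r^{s-t}e^{G(r)}$. The interval $J'$ meets the intervals of boundedly many $r$-words. Hence, by Lemma \ref{fibre},
\[
\mu\big(\Omega\cap\Pi^{-1}(J\times J')\big)\le r^{s-t}e^{G(r)}\cdot o\big(r^te^{-G(r)}\big)=o(r^s),
\]
uniformly in the square. Thus the non-zero measure $\Pi(\mu|_\Omega)$ vanishes on every set of finite $\HH^s$-measure.

The bound on $\PP$ also shows that the horizontal projection of $\Pi\Omega$ has dimension at least $s-t$. The numbers $k_r$ have bounded gaps, so $Z_t(\omega|k)\to\infty$ on $\Omega$. By \eqref{fibmeas}, $D(t)\ge s-t$.
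\end{proof}

\subsection{Infinite measure from a critical exponent above $t_*$}

Peres \cite{Pe} perturbs the measure of full dimension by an amount which decreases with time. We use the same idea, in the form of increasingly rare insertions of gain words.

\begin{prop}\label{above}
If $t>t_*$ is critical, then $\HH^s$ is not $\sigma$-finite on $F$ and $t+D(t)=s$.
\end{prop}

\begin{proof}
Put $\sigma=s-t$ and $q=q(t)\in(0,1)$, and let $m$ be the Gibbs measure at $(\sigma,t,q)$. The block length has exponential tails under $m$. By Lemma \ref{gibbs}(a) and (b), $\kappa(t)=0$.

\emph{Step 1: fluctuations.} Let $\psi_N=\log Z_t(\omega^N)$. We show that $\psi_N=o(N^\gamma)$ $m$-almost surely, for some $\gamma\in(0,1)$.

By \eqref{qm}, $\int\psi_N\,dm=O(1)$. There is $c\in(0,1)$ with $m[ww']\ge c\,m[w]m[w']$. So the joint law of two consecutive strings of $N$ blocks is $c$ times the product law plus $1-c$ times another coupling of the same marginals. Functions of the two strings therefore have correlation at most $1-c$. The standard deviations $\varsigma_N$ of $\psi_N$ thus satisfy
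\[
\varsigma_{2N}\le\sqrt{4-2c}\;\varsigma_N+O(1).
\]
Using binary expansions, $\|\psi_N\|_2\lesssim N^{\gamma_0}$, where $2^{\gamma_0}=\sqrt{4-2c}<2$. Take an integer $K\ge2/(1-\gamma_0)$. By Chebyshev's inequality and Borel--Cantelli, $|\psi_{j^K}|\le j^{K-1}$ for all large $j$. Since $\psi_{N+1}\le\psi_N+O(1)$, comparison with the neighbouring $K$th powers on both sides gives $\psi_N=O(N^{1-1/K})$. Any $\gamma\in(1-1/K,1)$ will do.

\emph{Step 2: the measure.} Since $q<q^\gamma$, we can choose $0<q_1<q<q'$ with $q'<q_1^\gamma$. Take gain words for this $q'$ and a large $\ell$. Sample a sequence of blocks from $m$. After its $N$th block, insert an independent gain word whenever $\lfloor N^\gamma\rfloor>\lfloor(N-1)^\gamma\rfloor$. Let $\PP$ be the law of the resulting sequence $\omega$.

Counted in blocks, the positions of the insertions are deterministic, and $\omega^N$ contains $(1+o(1))N^\gamma$ of them. Each insertion multiplies $\lambda$ and $Z_{t'}$ by their values on the inserted word, up to a constant independent of $\mathcal G$. By Step 1 there is $C_0>0$, independent of $\ell$, such that almost surely, for large $N$,
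\begin{align}
\log\PP[\omega^N]&\le\sigma\log\lambda(\omega^N)+(q'\ell+C_0)N^\gamma,\label{cost}\\
\log Z_t(\omega^N)&\ge(\ell-C_0)N^\gamma .\label{gain}
\end{align}
The almost sure limits $\chi$ and $\kappa(t')$ are unchanged by the insertions, and $|\ee_N|=O(\log N)$ almost surely. Put $R=\log(1/r)/\chi$. Then $N_r/R\to1$. By \eqref{Nr} and \eqref{cost}, the first hypothesis of Lemma \ref{mass} holds with
\[
G(r)=(q'\ell+C_0+1)R^\gamma .
\]

\emph{Step 3: the vertical scale.} By Lemma \ref{critical}(a), there is $\delta\in(0,t-t_*)$ with $q(t-\delta)>q_1$. Lemma \ref{gibbs}(c) gives
\[
0\ge p_{t-\delta}(q(t-\delta))\ge-\delta\chi+q(t-\delta)\kappa(t-\delta),
\]
so $\kappa(t-\delta)<\delta\chi/q_1$. With $k=|\omega^N|$, Lemma \ref{fibre} gives
\[
\mu_\omega\{\eta:\lambda(\eta|k)\le e^{-N\chi/q_1}\}\lesssim e^{-\delta N\chi/q_1}\,\frac{Z_{t-\delta}(\omega^N)}{Z_t(\omega^N)} .
\]
The right side almost surely decays exponentially in $N$. By Borel--Cantelli, $\mu$-almost surely $k_r(\eta)>|\omega^{\lfloor q_1R\rfloor}|$ for small $r$. Hence, by \eqref{between} and \eqref{gain},
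\[
\log Z_t(\omega|k_r(\eta))\ge(\ell-C_0-1)\,q_1^\gamma R^\gamma .
\]
Since $q_1^\gamma>q'$, the second hypothesis of Lemma \ref{mass} holds when $\ell$ is large enough.
\end{proof}

\subsection{Infinite measure when $t_*$ is critical}

Now the mean block length may be infinite, and the vertical coordinate may see only a small power of the number of blocks seen by the horizontal one. We therefore need to keep $Z_t$ bounded below at a much smaller cost. We do this by cyclic rearrangement, as in Spitzer's lemma \cite{Sp}.

\begin{prop}\label{at}
If $F$ has finite order and $t_*$ is critical, then $\HH^s$ is not $\sigma$-finite on $F$ and $t_*+D(t_*)=s$.
\end{prop}

\begin{proof}
By Lemmas \ref{critical}(b) and \ref{gibbs}(a), we have $s=d+t_*$, $q(t_*)=0$ and $\kappa_*\ge0$. Write $Z=Z_{t_*}$, $\psi_N=\log Z(\omega^N)$ and $K=3/\eps_0$, and let $m[w]\approx\lambda(w)^d$ be the Gibbs measure.

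We claim that for large $N$ there is $U_N\subseteq\E^N$ with $\sum_{U_N}\lambda^d\gtrsim N^{-2}$, such that in every word of $U_N$ each block has $\lambda\ge N^{-K}$ and each prefix has $Z\gtrsim1$.

By \eqref{qm}, $\int\psi_N\,dm\ge-C$. Since $\psi_N\le CN$, we get $m(\psi_N\ge-C-1)\gtrsim1/N$. By finite order, the probability that one of the first $N$ blocks has $\lambda<N^{-K}$ is $\lesssim N^{1-K\eps_0}=N^{-2}$. So the words with $\psi_N\ge-C-1$ and no such block have measure $\gtrsim1/N$. For each of them choose $j\in\{0,\dots,N\}$ minimising $\psi_j$, where $\psi_0=0$, and put the rotated word $\ee_{j+1}\cdots\ee_N\ee_1\cdots\ee_j$ in $U_N$. Up to a bounded error, $\log Z$ on a block prefix of this word equals $\psi_i-\psi_j$ or $\psi_N+\psi_i-\psi_j$ for some $i$. So it is bounded below, and \eqref{between} covers the other prefixes. Rotation changes $\lambda$ by a bounded factor and is at most $N$-to-one. This proves the claim.

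Fix gain words for $q'=\frac12(K+1)^{-3}$ and some $\ell>0$. Build $\omega$ in independent stages $j=j_0,j_0+1,\dots$, where $j_0$ is large. Stage $j$ consists of $j^2$ independent gain words followed by a word of $U_{2^j}$, chosen with probability proportional to $\lambda^d$. Let $\PP$ be the law of $\omega$.

Since $\sum_{\E^i}\lambda^d\le1$ for all $i$, the word chosen from $U_{2^j}$ has a given block prefix $w$ with probability $\lesssim4^j\lambda(w)^d$. By supermultiplicativity, if $\omega^N$ and $\omega|k$ end in stage $j$, then
\begin{align*}
\log\PP[\omega^N]&\le d\log\lambda(\omega^N)+q'\ell j^3/3+O(j^2),\\
\log Z(\omega|k)&\ge\ell j^3/3-O(j^2).
\end{align*}

Put $j_r=\log_2\log(1/r)$. By \eqref{Nr}, $\omega^{N_r}$ ends in a stage $j\le j_r+O(1)$, and $\lambda(\omega^{N_r})\le re^{O(j_r)}$. So the first hypothesis of Lemma \ref{mass} holds with
\[
G(r)=\frac{q'\ell j_r^3}2=\frac{\ell j_r^3}{4(K+1)^3}.
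\]
By Lemma \ref{dist}(d), $|\ee|\lesssim1/\lambda(\ee)$, so the stages up to $j$ contain $\lesssim2^{j(K+1)}$ letters. Since $k_r\approx2^{j_r}$, position $k_r$ lies in a stage $j\ge j_r/(K+1)-O(1)$. Therefore
\[
\log Z(\omega|k_r)\ge\frac{\ell j_r^3}{3(K+1)^3}-O(j_r^2),
\]
and the second hypothesis holds too.
\end{proof}

\subsection{Non-critical exponents and the proof of Theorem \ref{criterion}}

For $t\ge t_*$ let
\[
X_t=\{\omega\in\E^\N:\limsup_nZ_t(\omega|n)>0\}.
\]
These sets decrease with $t$, and they are empty for $t>s$ by Lemma \ref{dual}(a). If $P(\sigma,t,q)<0$, then $\sum\{\lambda(w)^\sigma:w\in\E^*,\ Z_t(w)\ge c\}$ is finite for every $c>0$. By \eqref{between}, each $\omega\in X_t$ has infinitely many such prefixes for some $c$. Hence
\begin{equation}\label{cover}
P(\sigma,t,q)<0\quad\Longrightarrow\quad\HH^\sigma(\pi X_t)=0,
\end{equation}
where for $\sigma\le0$ the conclusion means that $X_t$ is empty. Also, letting $M\to0$ in Lemma \ref{product},
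\begin{equation}\label{rest}
\HH^{d+t}(F_{\E^\N\setminus X_t})=0 .
\end{equation}

\begin{lma}\label{none}
Suppose no $t>t_*$ is critical. Then $s=d+t_*$, and for every $t>t_*$ we have $\hd F_{X_t}<s$ and $t+D(t)<s$.
\end{lma}

\begin{proof}
Let $t\in(t_*,s]$ and choose $q$ with $p_t(q)<0$. By dominated convergence we may take $q>0$. By continuity, $P(s-t-2\delta,t-\delta,q)<0$ for some small $\delta\in(0,t-t_*)$. Then \eqref{cover} and \eqref{fibmeas} give $t+D(t)<s$. By Lemma \ref{product}, the part of $F$ over $X_{t-\delta}\setminus X_{t+\delta}$ has dimension at most $s-\delta$.

For $t_1>t_*$, finitely many of the intervals $(t-\delta,t+\delta)$ cover $[t_1,s]$. Each $\omega\in X_{t_1}$ has $\sup\{t:\omega\in X_t\}\in[t_1,s]$, so $\hd F_{X_{t_1}}<s$. Now \eqref{rest} gives $s\le d+t_1$, and we let $t_1\to t_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
If some $t>t_*$ is critical, then \eqref{slice} follows from Proposition \ref{above}. Otherwise $s=d+t_*$. Since $D(0)=d$, it then suffices to show that $D(t)=d$ for $0\le t<t_*$. Take the words $wa^{Kn}$, $w\in A^n$, from the proof of Lemma \ref{dual}(b). Every infinite concatenation of them has $\liminf Z_t>0$. For $0\le\sigma<d$ and large $n$ we have $\sum_w\lambda(wa^{Kn})^\sigma>1$. As in Lemma \ref{sub}(b), these concatenations project to a set of dimension at least $\sigma$. This proves \eqref{slice}.

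Now assume finite order. If there is a critical exponent, then Propositions \ref{above} and \ref{at} show that the supremum is attained and that $\HH^s$ is not $\sigma$-finite on $F$.

Suppose there is none. Then $s=d+t_*$ and $P(d,t_*,q)<0$ for some $q$. By finite order, $P(d-2\delta,t_*,q)<0$ for some small $\delta>0$. By \eqref{cover}, $D(t_*)<d$. Together with Lemma \ref{none} and the bound $D\le d$, this shows that the supremum is not attained. The parts of $F$ over $X_{t_*+\delta}$ and over $X_{t_*}\setminus X_{t_*+\delta}$ have dimension less than $s$, by Lemmas \ref{none} and \ref{product} respectively. The rest is $\HH^s$-null by \eqref{rest}. So $\HH^s(F)=0$.

Thus (ii) holds exactly when there is no critical exponent. In that case Lemmas \ref{gibbs}(a) and \ref{none} give the two stated conditions. Conversely, the second condition and \eqref{slice} give $s=d+t_*$, and then Proposition \ref{above} excludes a critical $t>t_*$. The condition $\kappa_*<0$ excludes $t_*$, by Lemma \ref{gibbs}(a).
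\end{proof}

\subsection{Proof of Theorem \ref{zeroinf}}\label{proofzeroinf}

We no longer assume finite order. Suppose $\HH^s(F)<\infty$; we show that $\HH^s(F)=0$. By Proposition \ref{above} no $t>t_*$ is critical, so Lemma \ref{none} applies and $s=d+t_*$.

\medskip
\emph{Case 1: $\lambda^dZ_{t_*}$ is not subcritical.} Then $\lambda^{s-t}Z_t$ is not subcritical for some $t\in(t_*,s)$. For $0<y\le1$, let $\Theta(y)$ be the $\HH^s$-measure of the image of $F$ under $\operatorname{diag}(1,y)$. This is a bounded non-decreasing function. We claim that $\Theta(y)\lesssim y^t$.

For $\ii=(w,v)\in\I^n$ put $y_\ii=\lambda(v)/\lambda(w)\in[e^{-Cn},1)$. The sums $\sum_{\I^n}\lambda(w)^sy_\ii^t$ grow exponentially. By pigeonholing the values of $\log y_\ii$, we find $n$, $y_0<1$ and $\mathcal J\subseteq\I^n$ with
\[
y_\ii\ge y_0\ \text{ on }\mathcal J,\qquad\sum_{(w,v)\in\mathcal J}\lambda(w)^s\ge y_0^{-t}.
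\]
If $\ii$ is the concatenation of $(w^{(1)},v^{(1)}),\dots,(w^{(k)},v^{(k)})\in\mathcal J$, then the mean value theorem gives $\HH^s(S_\ii F)\ge\Theta(y_0^k)\prod_j\lambda(w^{(j)})^s$. A point lies in at most four rectangles of a given generation. Summing over these $\ii$ gives $y_0^{-tk}\Theta(y_0^k)\le4\HH^s(F)$, which proves the claim.

For $w\in\E^*$, bounded distortion now yields
\[
\HH^s(F_{[w]})\lesssim\sum_{v\text{ over }w}\lambda(w)^s\,\Theta\big(\lambda(v)/\lambda(w)\big)\lesssim\lambda(w)^{s-t}Z_t(w).
\]
Cover $\E^\N\setminus X_t$ by the cylinders of the minimal $w\in\E^*$ with $Z_t(w)\le\eps$. Since $\lambda^{s-t}Z_t^{q(t)}$ is subcritical, the part of $F$ over these cylinders has measure $\lesssim\eps^{1-q(t)}$. This tends to $0$ with $\eps$. As $\hd F_{X_t}<s$, we get $\HH^s(F)=0$.

\medskip
\emph{Case 2: $\lambda^dZ_{t_*}$ is subcritical.} Write $Z=Z_{t_*}$. We have $p_{t_*}(0)\le0$ and $p_{t_*}(1)\le0$, so convexity and Lemma \ref{gibbs}(d) give $p_{t_*}(1/2)<0$. By \eqref{cover}, $\HH^d(\pi X_{t_*})=0$. By Lemma \ref{product} and \eqref{rest}, the part of $F$ over sequences with $Z(\omega|n)$ bounded is $\HH^s$-null.

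Let $Y$ be the set of $\omega\in\E^\N$ with $Z(\omega|n)$ unbounded. For $M>1$ let $W_M$ be the set of minimal $w\in\E^*$ with $Z(w)\ge M$. Then $\sum_{W_M}\lambda^d\le1/M$, and by \eqref{between} all prefixes of words in $W_M$ have $Z\lesssim M$. Given $M,M'>1$, each $\omega\in Y$ begins with some $ww'$, where $w\in W_M$ and $w'\in W_{M'}$.

Put $r=\Lambda(ww')$. By \eqref{dom}, the $r$-words over prefixes of $\omega$ have length at most $|ww'|$. So \eqref{count} covers $F_{[ww']}$ by $\lesssim MM'r^{-t_*}$ squares of side $r$. For fixed $w'$ and large $M$ we have $\lambda(w)^{1/q_0}\le\lambda(w)\lambda(w')$ for all $w\in W_M$, because $\lambda(w)\le M^{-1/d}$. The $r$-words then have length at most $|w|$, and the factor $M'$ can be dropped.

Sum over $w$ and $w'$ and let $M\to\infty$. Dominated convergence gives
\[
\HH^s_\infty(F_Y)\lesssim\sum_{W_{M'}}\lambda^d\le1/M' .
\]
Since $M'$ is arbitrary, $\HH^s(F_Y)=0$. This completes the proof. \qed

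\subsection{Box dimension and the first example}\label{examples}

\begin{cor}\label{box}
Let $F$ be a dominated $C^2$ parabolic carpet without uniform fibres. Then $\hd F=\bd F$ if and only if $\lambda^dZ_{t_*}$ is subcritical. In that case $s=d+t_*$ and $\HH^s(F)=0$.
\end{cor}

\begin{proof}
By \cite[Theorem 6.1]{FJ}, $\bd F$ is the least $\beta$ for which the sums $\sum_{\I^n}\Lambda(w)^d\Lambda(v)^{\beta-d}$ do not grow exponentially. By Lemma \ref{dist}(c), this is the least $\beta\ge d$ for which $\lambda^dZ_{\beta-d}$ is subcritical. So the stated condition gives $\bd F\le d+t_*\le s$.

Conversely, suppose $\lambda^dZ_{s-d}$ is subcritical. A critical $t$ has $p_t(0)\ge0$, so $t\ge s-d$. Then $\lambda^{s-t}Z_t\le\lambda^dZ_{s-d}$ by domination, so $p_t(1)\le0$. This contradicts Lemma \ref{critical}(a), because $q(t)<1$. So there is no critical exponent, and $s=d+t_*$ by Lemma \ref{none}. The argument of Case 2 above does not use finiteness of the measure, and it gives $\HH^s(F)=0$.
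\end{proof}

The carpets in the introduction have finite order, since $\lambda(0^n1)\approx n^{-2}$. They satisfy $t_*=\log N_0/\log10$ and $Z_{t_*}(\omega^N)=(N_1/N_0)^N$, so $\kappa_*=\log(N_1/N_0)$. The claims about their measure and box dimension follow from Theorem \ref{criterion} when $N_0<N_1$, from Theorem \ref{zeroinf} when $N_0=N_1$, and from Corollary \ref{box} when $N_0>N_1$.

In the last case, an ergodic measure satisfies $h_f/\chi_f\le d$ and $h-h_f\le\int\log N_{\omega_1}\,d\nu_f$. By Proposition \ref{LY}, full dimension would force $\nu_f$ to be the point mass at $000\cdots$. The dimension would then be at most $t_*<s$. So the supremum in Theorem \ref{dimthm} need not be attained.

\section{Further directions and questions}\label{further}

\subsection{Flat parabolic points}

Theorems \ref{dimthm} and \ref{zeroinf} and Proposition \ref{above} do not use finite order. Without it, however, we have not decided between zero and infinite measure in every case with $s=d+t_*$. Does the answer then depend on the rate of escape from the parabolic points?

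\subsection{Carpets without domination}

Our results on Hausdorff measure require domination. In general the fibres may themselves be parabolic Cantor sets, and \eqref{qm} fails. The class also contains conformal parabolic systems, which can have positive and finite measure without uniform fibres. A classification would have to combine Theorem \ref{criterion} with the affine results of \cite{QW1} and the conformal theory.

\subsection{Gauge functions}

The proofs of Propositions \ref{above} and \ref{at} improve on $r^s$ by very different factors. It is natural to ask for the critical gauge function in each regime, and whether a carpet in case (ii) of Theorem \ref{criterion} can have an exact gauge function.

\end{document}
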